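\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumerate}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\newtheorem{nota}[thm]{Notation}
\newtheorem{thmintro}{Theorem}
\newtheorem{corintro}[thmintro]{Corollary}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tp}{\mathsf{t}}

\title[AF-embeddings and quasidiagonality]{AF-embeddings and quasidiagonality of group $L^p$-operator algebras}
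\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p\in(1,\infty)$. We prove that the reduced $L^p$-operator algebra of any countable, residually finite, amenable group is isomorphic to a closed unital subalgebra of every spatial UHF $L^p$-operator algebra, with distortion depending only on $p$. For $p\neq 2$, such an embedding can be contractive only if the group is locally finite.

We also prove the $\ell^p$-version of Rosenberg's conjecture: a countable group is amenable if and only if its regular representation on $\ell^p$ is quasidiagonal. For $p\neq2$, quasidiagonality is witnessed by contractive projections exactly when the group is amenable and locally embeddable into finite groups. The proofs use Rosenthal's complemented subspaces of $L^p$ to carry approximations from Hilbert space to $\ell^p$ with constants independent of the dimension.
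\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Which operator algebras can be placed inside a direct limit of matrix algebras? For C*-algebras, this question goes back to the work of Pimsner and Voiculescu on irrational rotation algebras \cite{PV}, and group algebras have been among its main test cases. Rosenberg showed that a discrete group with quasidiagonal regular representation is amenable \cite{Had}, and the converse became known as Rosenberg's conjecture. Dadarlat embedded the C*-algebras of maximally almost periodic amenable groups into the CAR algebra \cite{Dad}. Rosenberg's conjecture was then proved for elementary amenable groups by Ozawa, R{\o}rdam and Sato \cite{ORS}, and in general by Tikuisis, White and Winter \cite{TWW}. Finally, Schafhauser embedded the C*-algebra of every countable amenable group into the universal UHF algebra \cite{Sch}. A recent account is \cite{Sch2}.

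The objects in these theorems have counterparts on $L^p$-spaces. The left regular representation of $G$ on $\ell^p(G)$ generates the algebra $F^p_\lambda(G)$ of $p$-pseudofunctions, and the matrix algebras $M_n^p=\B(\ell^p_n)$ give rise to Phillips' spatial UHF algebras \cite{Phi}. For $p\neq2$, contractive homomorphisms between $L^p$-operator algebras are very rigid \cite{CGT}. Gardella and Gundelach recently showed that this rigidity rules out an isometric version of Schafhauser's theorem: if the algebra of a principal \'etale groupoid embeds unitally and isometrically into a spatial AF algebra, then the groupoid is AF \cite[Theorem~5.5]{GG}. Their results also imply that a unital contractive embedding of $F^p_\lambda(G)$ into a spatial UHF algebra forces $G$ to be locally finite; see Proposition~\ref{contractive}. Here and below, an \emph{embedding} is a bounded homomorphism which is bounded below.

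These obstructions come from the scarcity of isometries of $L^p$, and they do not tell us which Banach algebras occur as closed subalgebras of spatial AF algebras. Our first result shows that a large class of group algebras does occur.

\begin{thmintro}\label{A} (See Theorem~\ref{main}.)
For every $p\in(1,\infty)$ there is a constant $C_p$ with the following property. Let $G$ be a countable, residually finite, amenable group and let $\D$ be a spatial UHF $L^p$-operator algebra. Then there is a unital homomorphism $\ph\colon F^p_\lambda(G)\to\D$ such that
\[C_p^{-1}\|a\|\le\|\ph(a)\|\le C_p\|a\|\quad\text{for all } a\in F^p_\lambda(G).\]
\end{thmintro}

A finitely generated group is maximally almost periodic if and only if it is residually finite, so for finitely generated groups this is the full $L^p$-version of Dadarlat's theorem. It applies to polycyclic groups, to finitely generated metabelian groups, to finitely generated amenable linear groups, and to Grigorchuk's group. It cannot be obtained by representing a C*-algebraic embedding on $\ell^p$: the C*-norm does not control the norm of $F^p_\lambda(G)$, and by a theorem of Boedihardjo \cite{Boe2} the CAR C*-algebra does not embed into $\B(\ell^p)$ for $p\neq 2$.

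Our second result covers all amenable groups. It is the $\ell^p$-version of Rosenberg's conjecture.

\begin{thmintro}\label{B} (See Theorem~\ref{qd}.)
Let $p\in(1,\infty)$. A countable group $G$ is amenable if and only if there are finite rank idempotents $P_n$ on $\ell^p(G)$, converging strongly to the identity, such that
\[\|P_n\lambda_p(g)-\lambda_p(g)P_n\|\to0\quad\text{for all } g\in G.\]
In this case the $P_n$ can be chosen increasing, with norms bounded in terms of $p$.
\end{thmintro}

\begin{corintro} (See Corollary~\ref{mf}.)
For every $p\in(1,\infty)$ and every countable amenable group $G$, the algebra $F^p_\lambda(G)$ embeds unitally into $\prod_n M^p_{k_n}/\bigoplus_n M^p_{k_n}$ for suitable $k_n\in\N$.
\end{corintro}

On Hilbert space the idempotents can be taken to have norm one. We determine when this is possible for the other exponents.

\begin{thmintro}\label{Dintro} (See Theorem~\ref{lef}.)
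Let $p\in(1,\infty)\setminus\{2\}$. The idempotents in Theorem~\ref{B} can be chosen contractive if and only if $G$ is amenable and locally embeddable into finite groups.
\end{thmintro}

In particular, there are finitely presented solvable groups for which Theorem~\ref{B} requires non-contractive idempotents.

We use the C*-algebraic theorems as input, and two difficulties arise. First, these theorems produce unitaries and projections about whose $\ell^p$-norms nothing is known. We therefore pass gradually from $\ell^p$ to $\ell^2$ through the norms $\max\{\|\xi\|_p,\|w\xi\|_2\}$. Rosenthal proved that the resulting spaces are uniformly complemented in $L^p$ \cite{Ros}, and amenability lets us move them back into a permutation representation. Second, Theorem~\ref{A} requires an infinite composition of similarities, none of which is close to an isometry. In Section~\ref{sec:towers} we arrange the finite quotients of $G$ so that a weighted norm inequality passes from each stage to the next without loss.

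Several ingredients are borrowed. The plan of the proof of Theorem~\ref{A}, and the substance of Proposition~\ref{hilbert}, are Dadarlat's \cite{Dad}. Summing along a chain of representations and shifting the summands is a familiar device from the work on homotopy and approximate equivalence that followed Voiculescu's paper \cite{Voi}. Lemma~\ref{folner} is the transference argument of \cite{Her,CW}. The projections in Theorem~\ref{Dintro} are modeled on those of Orfanos \cite{Orf}; the corresponding C*-algebraic result is in \cite{CDE}. The closest earlier work on approximate similarity on $\ell^p$ is Boedihardjo's version of Voiculescu's absorption theorem \cite{Boe1}. We do not settle whether Theorem~\ref{A} holds for all amenable groups, and our methods do not cover $p=1$.

\section{Preliminaries}

In this section, we fix our conventions and record two ways of producing approximate intertwiners. Groups are countable and discrete, and scalars are complex.

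\begin{nota}
Throughout, $p\in(1,\infty)$ and $\frac1p+\frac1q=1$. We write $x\lesssim y$ if $x\le Cy$ for a constant $C$ \emph{depending only on $p$}. Direct sums of Banach spaces carry the $\ell^p$-norm, and $m\theta$ is the direct sum of $m$ copies of a representation $\theta$. The coordinate projection onto a set $B$ is $\chi_B$. The transpose of $T$ for the bilinear pairing of $\ell^p$ with $\ell^q$ is $T^\tp$.

A \emph{test set} is a finite symmetric subset $S\subseteq G$ containing the unit $e$. A nonempty finite set $F\subseteq G$ is \emph{$(S,\delta)$-invariant} if $|sF\triangle F|\le\delta|F|$ for all $s\in S$. An operator $T$ is an \emph{$(S,\ep)$-intertwiner} from $\theta$ to $\rho$ if $\|T\theta(s)-\rho(s)T\|\le\ep$ for all $s\in S$. We always take $0<\ep\le1$.
\end{nota}

\begin{df}
Let $\lambda_p$ be the left regular representation of $G$ on $\ell^p(G)$. The algebra $F^p_\lambda(G)$ is the completion of $\C G$ in the norm $\|a\|=\|\lambda_p(a)\|$. For a normal subgroup $N$, we write $\pi_N$ for the permutation representation of $G$ on $\ell^p(G/N)$.

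A \emph{spatial UHF $L^p$-operator algebra} is the direct limit of algebras $\B(\ell^p(\Omega_n))$ under the maps $a\mapsto a\otimes1$, where the $\Omega_n$ are nonempty finite sets and $\Omega_{n+1}=\Omega_n\times L_n$ with $|L_n|\ge2$. Passing to a subsequence does not change the limit. Thus, for a given algebra, we may require $|\Omega_1|,|L_1|,|L_2|,\dots$ to exceed any prescribed numbers.
\end{df}

\begin{rem}\label{duality}
Transposition is an isometric anti-isomorphism from $F^p_\lambda(G)$ onto $F^q_\lambda(G)$, and likewise for spatial UHF algebras. Hence it suffices to prove Theorem~\ref{A} for $p\ge2$.
\end{rem}

\begin{lma}\label{measures}
Let $(\mu_y)_{y\in Y}$ be a finite family of disjointly supported probability measures on a countable set $\Omega$. Define $V_p\colon\ell^p(Y)\to\ell^p(\Omega)$ by $V_p\delta_y=\mu_y^{1/p}$, and set $W_p=V_q^\tp$. Then $V_p$ is isometric, $W_p$ is contractive, and $W_pV_p=1$. If $s$ and $s'$ are permutations of $\Omega$ and $Y$ with $\|s\mu_y-\mu_{s'y}\|_1\le\delta$ for all $y$, then
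\[\|sV_p-V_ps'\|\le2\delta^{1/p}\quad\text{and}\quad\|W_ps-s'W_p\|\le2\delta^{1/q}.\]
\end{lma}

\begin{proof}
The first assertions follow from disjointness. The operator $sV_p-V_ps'$ sends $\delta_y$ to $d_y=(s\mu_y)^{1/p}-\mu_{s'y}^{1/p}$. We have $\|d_y\|_p^p\le\delta$, because $|a^{1/p}-b^{1/p}|^p\le|a-b|$ for $a,b\ge0$. Each point of $\Omega$ lies in the support of at most two of the $d_y$, and the first estimate follows. For the second, apply the first to $q$, $s^{-1}$ and $s'^{-1}$, and transpose.
\end{proof}

\begin{lma}\label{folner}
Let $p\ge2$, let $S$ be a test set, and let $N$ be a normal subgroup of $G$. Let $F$ be an $(S,\ep^p)$-invariant set which maps injectively to $G/N$. Let $\theta$ be a representation on a Banach space $E$ with $\|\theta(g)^{\pm1}\|\le2$ for $g\in SF$. Define $V\colon E\to\ell^p(G/N;E)$ and $W\colon\ell^p(G/N;E)\to E$ by
\[V\xi=|F|^{-1/p}\sum_{f\in F}\delta_{fN}\otimes\theta(f)^{-1}\xi,\qquad W\zeta=|F|^{-1/q}\sum_{f\in F}\theta(f)\zeta(fN).\]
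Then $WV=1$ and $\|V\|,\|W\|\le2$, and both maps are $(S,4\ep)$-intertwiners between $\theta$ and $\pi_N\otimes1$.
\end{lma}

\begin{proof}
The identity $WV=1$ is clear, and the norm bounds follow from H\"older's inequality. For $s\in S$, we have
\begin{align*}
(\pi_N(s)\otimes1)V\xi&=|F|^{-1/p}\sum_{g\in sF}\delta_{gN}\otimes\theta(s^{-1}g)^{-1}\xi,\\
W(\pi_N(s)\otimes1)\zeta&=|F|^{-1/q}\sum_{g\in s^{-1}F}\theta(sg)\zeta(gN).
\end{align*}
The same expressions, summed over $g\in F$, are $V\theta(s)\xi$ and $\theta(s)W\zeta$. After cancellation, each difference consists of two sums with at most $\ep^p|F|$ terms. These have norm at most $2\ep\|\xi\|$ in the first case, and at most $2\ep^{p/q}\|\zeta\|\le2\ep\|\zeta\|$ in the second.
\end{proof}

The following is due to Weiss \cite[Theorem~1]{Wei}; see also \cite[Lemma~5]{CP}.

\begin{thm}\label{weiss}
Let $G$ be residually finite and amenable. There are a decreasing sequence $(N_n)_n$ of finite index normal subgroups with trivial intersection, and a F{\o}lner sequence $(F_n)_n$, such that $F_n$ is a transversal for $N_n$.
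\end{thm}

\section{Rosenthal norms and stable similarity}\label{sec:stable}

In this section, we assume that $p\ge2$ and that $G$ is amenable. Our goal is Theorem~\ref{completion}. It says that an approximate copy of $\pi_{N'}$ in a large multiple of $\pi_N$ becomes an exact direct summand after a small perturbation, and that the perturbed representation is bounded in terms of $p$.

\begin{df}
For a countable set $X$ and $w\colon X\to(0,1]$, let $Z(X,w)$ be the space of functions on $X$ for which the norm
\[\|\xi\|_{Z(X,w)}=\max\{\|\xi\|_p,\|w\xi\|_2\}\]
is finite. A finite dimensional space $E$ is \emph{$C$-complemented} if, for some $m$, there are maps $\alpha\colon E\to\ell^p_m$ and $\beta\colon\ell^p_m\to E$ with $\beta\alpha=1$, $\|\alpha\|\le C$ and $\|\beta\|\le1$.
\end{df}

\begin{thm}\label{rosenthal} (Rosenthal \cite[Theorems~3 and~4]{Ros}.)
There is $R_p\ge1$ such that $Z(X,w)$ is $R_p$-complemented for every finite set $X$ and every $w\colon X\to(0,1]$.
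\end{thm}

For $p>2$, Rosenthal realizes $Z(X,w)$ as the span of independent, symmetric, three-valued random variables, with isomorphism and projection constants depending only on $p$. Finitely many such variables live on a finite probability space. The complex case follows by taking real and imaginary parts, and the case $p=2$ is trivial.

\begin{df}
A representation of $G$ is \emph{admissible} if it acts by isometries on a finite dimensional $R_p$-complemented space.
\end{df}

Finite direct sums of admissible representations are admissible. Permutation representations on $\ell^p(X)$, for $X$ finite, are admissible. So are finite dimensional unitary representations, since $Z(X,1)=\ell^2(X)$.

\begin{lma}\label{transference}
If $\theta$ is admissible, then $\|\theta(a)\|\lesssim\|a\|$ for all $a\in\C G$.
\end{lma}

\begin{proof}
Apply Lemma~\ref{folner} with $N=\{e\}$ along a F{\o}lner sequence. Then $\theta(a)$ is the limit of the operators $W(1\otimes\beta)(\lambda_p(a)\otimes1_{\ell^p_m})(1\otimes\alpha)V$, whose norms are at most $4R_p\|a\|$.
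\end{proof}

We next isolate the Hilbert space input. Let $\mathcal Q$ be the universal UHF C*-algebra and let $\mathcal Q_\omega$ be its norm ultrapower along a free ultrafilter. The following is a special case of \cite[Proposition~4.3]{Sch}; see also \cite[Theorem~3.1]{Sch2}.

\begin{thm}\label{uniqueness}
Let $A$ be a separable, unital, nuclear C*-algebra satisfying the UCT. Two unital $*$-homomorphisms $A\to\mathcal Q_\omega$ which induce the same faithful trace on $A$ and the same map on $K_0$ are unitarily equivalent.
\end{thm}

This applies to $C^*(G)$, which satisfies the UCT by \cite{Tu}. Write $\pi_N^{(2)}$ for the unitary representation on $\ell^2(G/N)$. Direct sums of unitary representations are orthogonal in the next definition and proposition.

\begin{df}
A pair $N\supseteq N'$ of finite index normal subgroups is \emph{$(S,\ep)$-absorbing} if there are $k\in\N$, a finite dimensional unitary representation $\gamma$, and a unitary $(S,\ep)$-intertwiner from $\pi_{N'}^{(2)}\oplus\gamma$ to $k\pi_N^{(2)}$.
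\end{df}

\begin{prop}\label{hilbert}
Let $(N_n)_n$ be a decreasing sequence of finite index normal subgroups with trivial intersection. For every test set $S$ and every $\ep$, there is $n_0$ such that $(N_n,N_m)$ is $(S,\ep)$-absorbing whenever $m\ge n\ge n_0$.
\end{prop}

\begin{proof}
Write $\pi_n=\pi^{(2)}_{N_n}$, and suppose that the statement fails. Exhaust $K_0(C^*(G))$ by an increasing sequence of finitely generated subgroups $H_j$ containing $[1]$. The maps $(\pi_n)_*\colon H_j\to\Z$ span a finite dimensional vector space over $\Q$. For each $j$, choose a non-absorbing pair with indices $m_j\ge n_j\ge j$, where $n_j$ is so large that the maps with $n\le n_j$ already span this space.

Clearing denominators, we find $c_j\ge1$ and finite dimensional unitary representations $\eta_j,\eta_j'$ of $G/N_{n_j}$ such that $c_j\pi_{m_j}\oplus\eta_j'$ and $\eta_j$ agree on $H_j$. For every sufficiently large $k_j$, there is $\eta_j''$ with $\eta_j\oplus\eta_j''\cong k_j\pi_{n_j}$. The representations
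\[\psi_j=c_j\pi_{m_j}\oplus\eta_j'\oplus\eta_j''\quad\text{and}\quad\psi_j'=k_j\pi_{n_j}\]
then agree on $H_j$, and in particular have the same dimension $d_j$. By increasing $k_j$, we make their normalized characters differ by at most $1/j$.

Embed $M_{d_j}$ unitally in $\mathcal Q$. The two sequences define unital $*$-homomorphisms $C^*(G)\to\mathcal Q_\omega$, and both induce the canonical trace, which is faithful. They agree on $K_0$, since the images of a given projection under $\psi_j$ and $\psi_j'$ have equal rank for large $j$. By Theorem~\ref{uniqueness}, for some $j$ there is a unitary $u\in\mathcal Q$ with $\|u\psi_j(s)-\psi_j'(s)u\|<\ep$ for $s\in S$. After a small perturbation, $u$ belongs to a matrix subalgebra $M_{d_j}\otimes M_l$. It is then an $(S,\ep)$-intertwiner from $l\psi_j$, which contains $\pi_{m_j}$, to $lk_j\pi_{n_j}$. This contradicts the choice of the pair.
\end{proof}

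\begin{nota}
Fix $S$ and $\ep$. For families of operators $(\theta(s))_{s\in S}$ and $(\rho(s))_{s\in S}$, not necessarily coming from representations, we write $\theta\sim\rho$ if there is an invertible operator $T$ with
\[\|T\|,\|T^{-1}\|\lesssim1\quad\text{and}\quad\|T\theta(s)-\rho(s)T\|\lesssim\ep\quad\text{for } s\in S.\]
We will only concatenate a fixed number of such relations. On the other hand, we may take the direct sum of arbitrarily many, provided that they hold with the same constants.
\end{nota}

\begin{lma}\label{splitting}
Let $\theta$ and $\rho$ be representations. Suppose that $WV=1$, that $\|V\|,\|W\|\lesssim1$, and that $\|\rho(s)V-V\theta(s)\|\lesssim\ep$ and $\|W\rho(s)-\theta(s)W\|\lesssim\ep$ for $s\in S$. Set $\sigma(s)=(1-VW)\rho(s)|_{\ker W}$. Then $\theta\oplus\sigma\sim\rho$, and
\[\|V\theta(s)W+\sigma(s)(1-VW)-\rho(s)\|\lesssim\ep\quad\text{for } s\in S.\]
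\end{lma}

\begin{proof}
The map $T(\xi,d)=V\xi+d$, for $d\in\ker W$, has inverse $\zeta\mapsto(W\zeta,(1-VW)\zeta)$. Both assertions follow from the identity
\begin{align*}
&\rho(s)T(\xi,d)-T(\theta(s)\xi,\sigma(s)d)\\
&\qquad=(\rho(s)V-V\theta(s))\xi+V(W\rho(s)-\theta(s)W)d.\qedhere
\end{align*}
\end{proof}

We can now move the conclusion of Proposition~\ref{hilbert} from $\ell^2$ to $\ell^p$.

\begin{prop}\label{stable}
Let $(N,N')$ be $(S,\ep)$-absorbing, with $k$ and $\gamma$ as in the definition. Suppose that $N$ has an $(S,\ep^p)$-invariant transversal. Then, for all sufficiently large $m$,
\[\pi_{N'}\oplus\gamma\oplus m\pi_N\sim(k+m)\pi_N.\]
\end{prop}

\begin{proof}
Let $X$ be a finite $G$-set. The permutation representation on $Z(X,2^{-j})$, with constant weight $2^{-j}$, is admissible for all $j\ge0$. This space is $\ell^2(X)$ for $j=0$, and it is $\ell^p(X)$ as soon as $2^j\ge|X|^{1/2}$. Consecutive norms differ by a factor of at most two.

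Starting from $\pi_{N'}\oplus\gamma$, use these norms for $X=G/N'$ to reach $\pi_{N'}^{(2)}\oplus\gamma$. Then apply the given unitary to reach the representation on $\ell^2(G/N\times\{1,\dots,k\})$, and use the same family of norms on this set to reach $k\pi_N$. We obtain admissible representations
\[\pi_{N'}\oplus\gamma=\theta_0,\ \theta_1,\ \dots,\ \theta_l=k\pi_N\]
and $(S,2\ep)$-intertwiners $T_i$ from $\theta_{i-1}$ to $\theta_i$ with $\|T_i^{\pm1}\|\le2$. At the unitary step, the factor two accounts for the difference between the $\ell^p$-sum and the orthogonal sum of two spaces.

Set $\Theta=\theta_1\oplus\dots\oplus\theta_{l-1}$. The operator $T_1\oplus\dots\oplus T_l$ shows that
\begin{equation}\label{shift}
\pi_{N'}\oplus\gamma\oplus\Theta\sim\Theta\oplus k\pi_N,
\end{equation}
with constants independent of $l$. Since $\Theta$ is admissible, we may compose the maps of Lemma~\ref{folner} with $1\otimes\alpha$ and $1\otimes\beta$. Lemma~\ref{splitting} then gives a family $\Theta^\perp$ and $m\in\N$ with $\Theta\oplus\Theta^\perp\sim m\pi_N$. Adding $\Theta^\perp$ to both sides of \eqref{shift} proves the assertion for this $m$. Adding copies of $\pi_N$ proves it for larger $m$.
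\end{proof}

\begin{thm}\label{completion}
Let $(N,N')$ be as in Proposition~\ref{stable}, and let $I$ be a finite set. Let $V\colon\ell^p(G/N')\to\ell^p(G/N\times I)$ be a contraction with a contractive left inverse $W$, and assume that both are $(S,\ep)$-intertwiners between $\pi_{N'}$ and $\pi_N\otimes1$. For a finite set $L\supseteq I$, regard $V$ as a map into $\ell^p(G/N\times L)$, extend $W$ by zero, and let $D$ be the kernel of the extended map. If $|L|$ is sufficiently large, then there is a representation $\kappa$ of $G$ on $D$ such that
\begin{enumerate}[(i)]
\item $\|\kappa(a)\|\lesssim\|a\|$ for all $a\in\C G$, and
\item $\|V\pi_{N'}(s)W+\kappa(s)(1-VW)-\pi_N(s)\otimes1\|\lesssim\ep$ for all $s\in S$.
\end{enumerate}
\end{thm}

\begin{proof}
Lemma~\ref{splitting}, applied before enlarging $I$, gives a family $\sigma$ with $\pi_{N'}\oplus\sigma\sim|I|\pi_N$. Let $|L|=|I|+k+m$ with $m$ large. The compression of $\pi_N\otimes1$ to $D$ is $\sigma_L=\sigma\oplus(k+m)\pi_N$. By Proposition~\ref{stable},
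\[\sigma_L\sim\sigma\oplus\pi_{N'}\oplus\gamma\oplus m\pi_N\sim(|I|+m)\pi_N\oplus\gamma.\]
The last term is an admissible representation. Transport it to $D$ by the operator implementing this relation, and call the result $\kappa$. Lemma~\ref{transference} gives (i). Since $\|\kappa(s)-\sigma_L(s)\|\lesssim\ep$, the estimate in Lemma~\ref{splitting} gives (ii).
\end{proof}

\section{Towers of finite quotients}\label{sec:towers}

In this section, we choose the maps $V$ and $W$ to which Theorem~\ref{completion} will be applied. Each application splits a space as $\ker W\oplus\operatorname{ran}V$ at the cost of a constant factor, so the obvious bound after $n$ steps is exponential in $n$. For the maps below, the bound is independent of $n$.

\begin{df}\label{step}
Let $N\supseteq N'$ be finite index normal subgroups. Set $X=G/N$ and $Y=G/N'$, and write $y\mapsto\bar y$ for the quotient map $Y\to X$. Let $F$ be a transversal for $N$, and let $t\colon X\to[0,1]$ be a function. Every $y\in Y$ is uniquely of the form $f_yc_y$ with $f_y\in F$ and $c_y\in N/N'$. Let $I$ be the disjoint union of $N/N'$ and $Y$. The points
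\[[y,*]=(\bar y,c_y)\in X\times N/N'\quad\text{and}\quad[y,f]=(fN,f^{-1}y)\in X\times Y,\]
for $y\in Y$ and $f\in F$, enumerate $X\times I$ without repetition. We call the points with a given $y$ the \emph{block} of $y$, and we set
\[\nu_y=\frac1{|F|}\sum_{f\in F}\delta_{[y,f]}\quad\text{and}\quad\mu_y=(1-t(\bar y))\delta_{[y,*]}+t(\bar y)\nu_y.\]
The maps \emph{associated to $(N,N',F,t)$} are the maps $V_p$ and $W_p$ of Lemma~\ref{measures} for these measures. The group acts on $X\times I$ in the first coordinate.
\end{df}

\begin{lma}\label{stepintertwines}
Suppose that $F$ is $(S,\delta)$-invariant, that $|t(sx)-t(x)|\le\delta$ for all $s\in S$ and $x\in X$, and that $t(fN)=1$ whenever $f\in F$ and $Sf\not\subseteq F$. Then $\|s\mu_y-\mu_{sy}\|_1\le3\delta$ for all $s\in S$ and $y\in Y$.
\end{lma}

\begin{proof}
If $f,sf\in F$, then $s[y,f]=[sy,sf]$. Hence $\|s\nu_y-\nu_{sy}\|_1\le\delta$. If $t(\bar y)<1$, then $sf_y\in F$, and so $s[y,*]=[sy,*]$. In all cases we obtain $s\mu_y=(1-t(\bar y))\delta_{[sy,*]}+t(\bar y)s\nu_y$. Replacing $t(\bar y)$ by $t(s\bar y)$ costs at most $2\delta$.
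\end{proof}

The point of the next inequality is that the coefficient of $|z|^p$ does not exceed the bound on the weight. It holds for every $p\in(1,\infty)$.

\begin{lma}\label{key}
Set $K=2^{p+1}$ and $\Lambda=K(2^{p-1}+(4p)^{p-1})$. Let $F$ be a nonempty finite set and let $t\in(0,1]$. Let $\mu$ be the measure on $\{*\}\sqcup F$ with $\mu(*)=1-t$ and $\mu(f)=t/|F|$ for $f\in F$. Let $w\colon\{*\}\sqcup F\to[1,K]$ have average at most $2$ over $F$. If $z\in\C$ and $d\colon\{*\}\sqcup F\to\C$ satisfies $\langle d,\mu^{1/q}\rangle=0$, then
\[\sum_{x\in\{*\}\sqcup F} w(x)\,|d(x)+z\mu(x)^{1/p}|^p\le\Lambda\|d\|_p^p+K|z|^p.\]
\end{lma}

\begin{proof}
The terms indexed by $F$ contribute at most
\begin{equation}\label{diffuse}
2^{p-1}\big(K\|d\|_p^p+2t|z|^p\big)=2^{p-1}K\|d\|_p^p+\tfrac{t}{2}K|z|^p.
\end{equation}
The condition on $d$ and H\"older's inequality give $(1-t)^{1/q}|d(*)|\le t^{1/q}\|d\|_p$. Thus $|d(*)|^p\le(2t)^{p-1}\|d\|_p^p$ if $t\le\frac12$, and the same bound is trivial if $t\ge\frac12$. Put $u=t/(2p)$. By convexity,
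\[|d(*)+z(1-t)^{1/p}|^p\le u^{1-p}|d(*)|^p+(1-u)^{1-p}(1-t)|z|^p.\]
We have $(1-u)^{p-1}\ge(1-u)^p\ge1-\frac t2$ and $1-t\le(1-\frac t2)^2$. Hence the term indexed by $*$ contributes at most
\[(4p)^{p-1}K\|d\|_p^p+(1-\tfrac t2)K|z|^p.\]
Adding this to \eqref{diffuse} proves the lemma.
\end{proof}

\begin{df}\label{tower}
Let $p\ge2$. Let $(N_n)_n$ be a decreasing sequence of finite index normal subgroups with transversals $F_n$, and set $X_n=G/N_n$. Let $t_n\colon X_n\to[0,1]$ satisfy
\begin{equation}\label{sparse}
\sum_{n=1}^\infty\frac{|\supp t_n|}{|X_n|}\le2^{-p-1}.
\end{equation}
Let $I_n$, $V_n$ and $W_n$ be associated to $(N_n,N_{n+1},F_n,t_n)$. Choose finite sets $\Omega_1\supseteq X_1$ and $L_n\supseteq I_n$, and put $\Omega_{n+1}=\Omega_n\times L_n$. Extend $W_n$ by zero to $\ell^p(X_n\times L_n)$, and let $D_n$ be its kernel.

The \emph{tower} of these data consists of spaces $J_n$ and linear bijections
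\[T_n\colon J_n\oplus\ell^p(X_n)\to\ell^p(\Omega_n).\]
We let $J_1=\ell^p(\Omega_1\setminus X_1)$, let $T_1$ be the identity, and define
\[J_{n+1}=\ell^p(L_n;J_n)\oplus D_n,\qquad T_{n+1}(j,d,\xi)=(T_n\otimes1)(j,\,d+V_n\xi).\]
Here we identify $\ell^p(L_n;J_n)\oplus\ell^p(X_n\times L_n)$ with $\ell^p(L_n;J_n\oplus\ell^p(X_n))$.
\end{df}

\begin{thm}\label{bounded}
The maps of a tower satisfy $\|T_n\|\lesssim1$ and $\|T_n^{-1}\|\lesssim1$.
\end{thm}

\begin{proof}
Let $K$ and $\Lambda$ be as in Lemma~\ref{key}. Set $B_1=\emptyset$, and let $B_{n+1}\subseteq X_{n+1}$ be the preimage of $B_n\cup\supp t_n$. Let $w_n\colon X_n\to\{1,K\}$ be equal to $K$ exactly on $B_n$. By \eqref{sparse}, we have $|B_n|\le|X_n|/K$, so the average of $w_n$ is at most $2$.

\textbf{Claim:} \emph{For all $j\in J_n$ and $\xi\in\ell^p(X_n)$,}
\[\|T_n(j,\xi)\|^p\le\Lambda\|j\|^p+\sum_{x\in X_n}w_n(x)|\xi(x)|^p.\]
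This is clear for $n=1$. To pass from $n$ to $n+1$, it suffices to show that
\begin{equation}\label{inductive}
\sum_{(x,l)\in X_n\times L_n}w_n(x)\,|(d+V_n\xi)(x,l)|^p\le\Lambda\|d\|^p+\sum_{y\in X_{n+1}}w_{n+1}(y)|\xi(y)|^p
\end{equation}
for $d\in D_n$ and $\xi\in\ell^p(X_{n+1})$. We check this separately on each block and on $X_n\times(L_n\setminus I_n)$. On the latter set, $V_n\xi$ vanishes and $w_n\le\Lambda$. Let $d_y$ be the restriction of $d$ to the block of $y$. Since $W_nd=0$, we have $\langle d_y,\mu_y^{1/q}\rangle=0$.

If $t_n(\bar y)=0$, then $\mu_y=\delta_{[y,*]}$ and $d_y$ vanishes at $[y,*]$. The block contributes at most $K\|d_y\|^p+w_n(\bar y)|\xi(y)|^p$, and $w_n(\bar y)=w_{n+1}(y)$.

If $t_n(\bar y)>0$, then $w_{n+1}(y)=K$. As $f$ runs through $F_n$, the first coordinate of $[y,f]$ runs once through $X_n$. The weight therefore has average at most $2$ on these points. By Lemma~\ref{key}, the block contributes at most $\Lambda\|d_y\|^p+K|\xi(y)|^p$. This proves \eqref{inductive} and the claim. In particular, $\|T_n\|\le\Lambda^{1/p}$.

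For the inverse, repeat the construction with $q$ in place of $p$, and mark the resulting objects by a prime. Since $2^{-p-1}\le2^{-q-1}$, the same proof gives $\|T_n'\|\lesssim1$. We have $W_n=(V_n')^\tp$ and $W_n'=V_n^\tp$, so
\[\langle d+V_n\xi,\,d'+V_n'\xi'\rangle=\langle d,d'\rangle+\langle\xi,\xi'\rangle\quad\text{for } d\in D_n,\ d'\in D_n'.\]
By induction, $\langle T_nv,T_n'v'\rangle=\langle v,v'\rangle$ for the coordinatewise pairing. The domain of $T_n$ is the range of an idempotent $Q$ on a finite dimensional $\ell^p$-space, namely a direct sum of identity operators and of copies of $1-V_iW_i$ for $i<n$. Thus $\|Q\|\le2$, and the domain of $T_n'$ is the range of $Q^\tp$. We conclude that
\[\|v\|=\sup_{\|\zeta\|_q\le1}|\langle v,Q^\tp\zeta\rangle|=\sup_{\|\zeta\|_q\le1}|\langle T_nv,T_n'Q^\tp\zeta\rangle|\le2\|T_n'\|\,\|T_nv\|.\qedhere\]
\end{proof}

\section{AF-embeddability}

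In this section, we combine Theorems~\ref{completion} and~\ref{bounded} to prove Theorem~\ref{A}. We then compare it with the contractive case.

\begin{thm}\label{main}
Let $p\in(1,\infty)$, let $G$ be a residually finite amenable group, and let $\D$ be a spatial UHF $L^p$-operator algebra. There is a unital homomorphism $\ph\colon F^p_\lambda(G)\to\D$ with $\|a\|\lesssim\|\ph(a)\|\lesssim\|a\|$ for all $a\in F^p_\lambda(G)$.
\end{thm}

\begin{proof}
By Remark~\ref{duality}, we may assume that $p\ge2$. Exhaust $G$ by increasing test sets $S_n$, and put $\ep_n=2^{-n}$ and $\delta_n=\frac13(\ep_n/2)^p$. Take $(N_n,F_n)_n$ from Theorem~\ref{weiss}, and write $X_n=G/N_n$ and $\pi_n=\pi_{N_n}$. By Proposition~\ref{hilbert} and the F{\o}lner property, we may pass to a subsequence of $(N_n,F_n)_n$ so that, for every $n$:
\begin{enumerate}[(a)]
\item the pair $(N_n,N_{n+1})$ is $(S_n,\ep_n)$-absorbing;
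\item the transversal $F_n$ is $(S_n,\delta_n)$-invariant;
\item the set $\partial_n=\{fN_n\colon f\in F_n,\ S_nf\not\subseteq F_n\}$ satisfies
\[|S_n|^{\lceil1/\delta_n\rceil}\,|\partial_n|\le2^{-n-p-1}|X_n|.\]
\end{enumerate}
For $x\in X_n$, let $r_n(x)\in[0,\infty]$ be the infimum of the integers $k\ge0$ with $x\in S_n^k\partial_n$. Set $t_n(x)=\max\{0,1-\delta_nr_n(x)\}$. These functions satisfy \eqref{sparse} by (c), and they satisfy the hypotheses of Lemma~\ref{stepintertwines}. By Lemma~\ref{measures}, the associated maps $V_n$ and $W_n$ are $(S_n,\ep_n)$-intertwiners. Since $\delta_n\le\ep_n^p$, Theorem~\ref{completion} applies to them.

Present $\D$ as the limit of algebras $\B(\ell^p(\Omega_n))$, where $\Omega_1\supseteq X_1$ and each $L_n\supseteq I_n$ is large enough for Theorem~\ref{completion}. We obtain representations $\kappa_n$ on $D_n$ with $\|\kappa_n(a)\|\lesssim\|a\|$, such that
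\[\psi_n(g)=V_n\pi_{n+1}(g)W_n+\kappa_n(g)(1-V_nW_n)\]
satisfies $\|\psi_n(s)-\pi_n(s)\otimes1\|\lesssim\ep_n$ for $s\in S_n$.

Let $(J_n,T_n)_n$ be the tower of these data. Let $\rho_1$ be the trivial representation on $J_1$, and define $\rho_{n+1}=|L_n|\rho_n\oplus\kappa_n$ on $J_{n+1}$. Each $\rho_n$ is a direct sum of copies of the trivial representation and of $\kappa_1,\dots,\kappa_{n-1}$. Define unital homomorphisms $\ph_n\colon\C G\to\B(\ell^p(\Omega_n))\subseteq\D$ by
\[\ph_n(a)=T_n\big(\rho_n(a)\oplus\pi_n(a)\big)T_n^{-1}.\]
Theorem~\ref{bounded} and Lemma~\ref{transference} give
\begin{equation}\label{twosided}
\|\pi_n(a)\|\lesssim\|\ph_n(a)\|\lesssim\|a\|.
\end{equation}
By the definition of $T_{n+1}$,
\[\ph_{n+1}(g)-\ph_n(g)\otimes1=(T_n\otimes1)\big(0\oplus(\psi_n(g)-\pi_n(g)\otimes1)\big)(T_n\otimes1)^{-1}.\]
For $g\in S_n$, this operator has norm $\lesssim2^{-n}$. Hence $\ph(a)=\lim_n\ph_n(a)$ exists in $\D$ for all $a\in\C G$. By \eqref{twosided}, it extends to a unital homomorphism on $F^p_\lambda(G)$ with $\|\ph\|\lesssim1$.

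Finally, every finite subset of $G$ maps injectively to $X_n$ for large $n$. Testing on finitely supported vectors, we get $\liminf_n\|\pi_n(a)\|\ge\|a\|$ for $a\in\C G$. The lower bound now follows from \eqref{twosided}.
\end{proof}

The work of Gardella and Gundelach shows that these embeddings are almost never contractive.

\begin{prop}\label{contractive}
Let $p\neq2$. If $F^p_\lambda(G)$ admits a unital contractive embedding $\ph$ into a spatial UHF $L^p$-operator algebra $\D$, then $G$ is locally finite.
\end{prop}

\begin{proof}
We have $\D=F^p_\lambda(\mathcal F)$, where $\mathcal F$ is tail equivalence on $\Omega=\Omega_1\times\prod_nL_n$. By \cite[Propositions~6.3 and~6.4]{GG}, the quotient of the group of invertible isometries of $\D$ by $C(\Omega,\T)$ is the topological full group of $\mathcal F$, which is locally finite. Thus $H=\{g\in G\colon\ph(g)\in C(\Omega,\T)\}$ is an abelian normal subgroup with locally finite quotient. It suffices to show that $H$ is torsion.

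Suppose that $g\in H$ has infinite order. Let $f$ be a Rudin--Shapiro polynomial with $m=2^k$ coefficients, all equal to $\pm1$, so that $\sup_\T|f|\le\sqrt{2m}$. Then $\|\ph(f(g))\|\le\sqrt{2m}$. Applying $\lambda_p(f(g))$ and its transpose to $\delta_e$ gives $\|f(g)\|\ge m^{1/\min\{p,q\}}$. As $\min\{p,q\}<2$, the map $\ph$ is not bounded below.
\end{proof}

\section{Quasidiagonality of the regular representation}

In this section, we prove Theorem~\ref{B}. In contrast with Section~\ref{sec:stable}, the Rosenthal weight will vary along the group. The resulting norm is the $\ell^p$-norm near the unit and the $\ell^2$-norm far from it.

\begin{df}
We say that $\lambda_p$ is \emph{$C$-quasidiagonal} if there are finite rank idempotents $P_n$ on $\ell^p(G)$ with $\|P_n\|\le C$, such that $P_n\to1$ strongly and $\|[P_n,\lambda_p(g)]\|\to0$ for all $g\in G$. The sequence is \emph{increasing} if $P_nP_{n+1}=P_{n+1}P_n=P_n$. We call an operator \emph{finitely supported} if its matrix has finitely many nonzero entries.
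\end{df}

The Hilbert space input is the following form of the theorem of Tikuisis, White and Winter.

\begin{thm}\label{tww}
Let $G$ be an infinite amenable group, let $S,B\subseteq G$ be finite, and let $\ep>0$. There is a finitely supported orthogonal projection $Q\ge\chi_B$ on $\ell^2(G)$ with $\|[Q,\lambda_2(s)]\|\le\ep$ for $s\in S$.
\end{thm}

\begin{proof}
The algebra $C^*_\lambda(G)$ is quasidiagonal by \cite[Corollary~C]{TWW}, and it contains no nonzero compact operator. By Voiculescu's theorem \cite[Theorem~7.2.5]{BO}, there are finite rank orthogonal projections converging strongly to $1$ and asymptotically commuting with $\lambda_2(G)$. A sufficiently late one is close in norm to a projection $Q\ge\chi_B$. Now approximate an orthonormal basis of the range of $Q-\chi_B$ by finitely supported orthonormal vectors in $\ell^2(G\setminus B)$.
\end{proof}

The next lemma allows us to use additional copies of the regular representation.

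\begin{lma}\label{copies}
Let $G$ be infinite and let $C\geq 1$. Suppose that, for every test set $S$ and every $\ep$, there are $m\in\N$ and a finitely supported idempotent $P$ on $\ell^p(G\times\{0,\dots,m\})$ such that
\[\|P\|\le C,\qquad P\chi_{S\times\{0\}}=\chi_{S\times\{0\}}P=\chi_{S\times\{0\}},\qquad\|[P,\lambda_p(s)\otimes1]\|\le\ep\]
for $s\in S$. Then $\lambda_p$ and $\lambda_q$ are $C$-quasidiagonal, by increasing sequences of finitely supported idempotents.
\end{lma}

\begin{proof}
Choose a finite set $A\subseteq G$ such that the nonzero rows and columns of $P$ are indexed by points of $A\times\{0,\dots,m\}$. Since $G$ is infinite, there are $c_0=e,c_1,\dots,c_m$ for which the sets $SAc_i$ are disjoint. Transport $P$ to $\ell^p(G)$ along the injection $(x,i)\mapsto xc_i$ of $SA\times\{0,\dots,m\}$ into $G$. The commutators $[P,\lambda_p(s)\otimes1]$ are supported on the domain of this injection, and they are carried to the corresponding commutators on $\ell^p(G)$. We may thus take $m=0$.

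Now choose $P_n$ inductively for the tolerance $1/n$ and for increasing test sets $S_n$ exhausting $G$, where $S_{n+1}$ contains the indices of all nonzero rows and columns of $P_n$. This sequence has the required properties, and so does the sequence of transposes.
\end{proof}

\begin{thm}\label{qd}
Let $p\in(1,\infty)$. The following are equivalent:
\begin{enumerate}
\item $G$ is amenable.
\item $\lambda_p$ is $C$-quasidiagonal with $C\lesssim1$, by an increasing sequence of finitely supported idempotents.
\item $\lambda_p$ is $C$-quasidiagonal for some $C$.
\end{enumerate}
\end{thm}

\begin{proof}
We first show that (1) implies (2). We may assume that $G$ is infinite. It suffices to verify the hypothesis of Lemma~\ref{copies} for $p\ge2$, so fix $S$ and $\ep$.

Let $|\cdot|$ be a length function on $G$ with finite balls. Choose an $(S,\ep^p)$-invariant set $F$ containing $e$, and $R\ge1$ with $|g|\le R$ for $g\in SF$. The function
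\begin{equation}\label{cutoff}
u(x)=\min\big\{1,\max\{0,2-\ep|x|/R\}\big\}
\end{equation}
has finite support, equals $1$ on $S$, and satisfies $|u(sx)-u(x)|\le\ep$ for $s\in S$. Put $h_0=\sin(\frac\pi2u)$, $h_1=\cos(\frac\pi2u)$ and $A=S\cdot\supp u$. Define
\[w(x)=\min\{1,c\,2^{|x|/R}\},\]
where $c>0$ is so small that $\sum_{x\in A}w(x)^2\le1$. The space $Z=Z(G,w)$ is $\ell^2(G)$ with an equivalent norm. We have $\|\xi\|_p\le\|\xi\|_Z\le\|\xi\|_2$, and $\|\xi\|_Z=\|\xi\|_p$ if $\xi$ is supported in $A$. Let $\theta$ be left translation on $Z$. For $|g|\le R$, we have $w(gx)\le2w(x)$, and so $\|\theta(g)\|\le2$.

Let $B=S\cup\{x\colon w(x)<1\}$, which is finite. Use Theorem~\ref{tww} to choose $Q\ge\chi_{SB}$. For $\xi\in Z$, write $\xi=\xi_0+\xi_1$ with $\xi_0=\chi_B\xi$. Then $Q\xi_0=\xi_0$ and $[Q,\theta(s)]\xi_0=0$ for $s\in S$, while $\|\xi_0\|_Z$ and $\|\xi_1\|_2$ are at most $\|\xi\|_Z$. Therefore
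\begin{equation}\label{onZ}
\|Q\|_{\B(Z)}\le2\quad\text{and}\quad\|[Q,\theta(s)]\|_{\B(Z)}\le\ep\quad\text{for } s\in S.
\end{equation}

Let $V_0$ and $W_0$ be the maps of Lemma~\ref{folner} for $\theta$, $F$ and $N=\{e\}$. Set $E=\ell^p(G)\oplus\ell^p(G;Z)$, with the representation $\rho=\lambda_p\oplus(\lambda_p\otimes1)$. Define $V\colon Z\to E$ and $W\colon E\to Z$ by
\[V\xi=(h_0\xi,\,V_0(h_1\xi)),\qquad W(\eta,\zeta)=h_0\eta+h_1W_0\zeta.\]
Then $WV=h_0^2+h_1^2=1$. Multiplication by $h_1$ is contractive on $Z$, and multiplication by $h_0$ is contractive in both directions between $Z$ and $\ell^p(G)$. Hence $\|V\|,\|W\|\lesssim1$. The commutator of $h_i$ with translation by $s\in S$ is that translation followed by multiplication by a function of modulus at most $2\ep$. For $i=0$, this function is supported in $A$. Together with Lemma~\ref{folner}, this gives
\[\|\rho(s)V-V\theta(s)\|\lesssim\ep\quad\text{and}\quad\|W\rho(s)-\theta(s)W\|\lesssim\ep.\]
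By \eqref{onZ}, the idempotent $P_0=VQW$ satisfies $\|P_0\|\lesssim1$ and $\|[P_0,\rho(s)]\|\lesssim\ep$. Since $h_0=1$ and $h_1=0$ on $S$, and $Q\ge\chi_S$, we also have $P_0(\chi_S\oplus0)=(\chi_S\oplus0)P_0=\chi_S\oplus0$.

It remains to replace $Z$ by an $\ell^p$-space. As $Q$ is finitely supported, there is a finite set $Y\subseteq G$ such that $P_0$ equals its compression to the coordinate subspace $\ell^p(Y)\oplus\ell^p(F;Z(Y,w|_Y))$. Take $\alpha\colon Z(Y,w|_Y)\to\ell^p_m$ and $\beta$ from Theorem~\ref{rosenthal}, and set
\[P=\big(1\oplus(1\otimes\alpha\chi_Y)\big)\,P_0\,\big(1\oplus(1\otimes\beta)\big).\]
This is a finitely supported idempotent on $\ell^p(G)\oplus\ell^p(G;\ell^p_m)$. The two outer factors have norm at most $R_p$ and intertwine the translation representations exactly. Hence $\|P\|\lesssim1$, the commutators have norm $\lesssim\ep$, and $P$ satisfies the same identities with $\chi_S\oplus 0$ as $P_0$. Lemma~\ref{copies} now gives (2).

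It is trivial that (2) implies (3). To see that (3) implies (1), we adapt Rosenberg's argument. Let $k_n$ be the rank of $P_n$, which we may assume to be positive. Regard $f\in\ell^\infty(G)$ as a multiplication operator, and set $m_n(f)=k_n^{-1}\operatorname{Tr}(P_nf)$. The trace of a finite rank operator is bounded in modulus by its rank times its norm. Thus $\|m_n\|\le C$ and $m_n(1)=1$. The operator $\lambda_p(g)^{-1}P_n\lambda_p(g)-P_n$ has rank at most $2k_n$, so
\[|m_n(\lambda_p(g)f\lambda_p(g)^{-1})-m_n(f)|\le2\|[P_n,\lambda_p(g)]\|\,\|f\|_\infty.\]
A weak-$*$ cluster point of $(m_n)_n$ is a nonzero, bounded, invariant functional on $\ell^\infty(G)$. Its normalized total variation is an invariant mean.
\end{proof}

A strongly convergent sequence of operators is bounded, so Theorem~\ref{B} follows.

\begin{cor}\label{mf}
Let $p\in(1,\infty)$ and let $G$ be amenable. There are $k_n\in\N$ and a unital homomorphism $\ph\colon F^p_\lambda(G)\to\prod_nM^p_{k_n}/\bigoplus_nM^p_{k_n}$, the bounded sequences modulo the null sequences, with $\|a\|\le\|\ph(a)\|\lesssim\|a\|$ for all $a$.
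\end{cor}

\begin{proof}
Take $(P_n)_n$ from Theorem~\ref{qd}(2), and choose increasing finite sets $A_n$ exhausting $G$ with $P_n=\chi_{A_n}P_n\chi_{A_n}$. By Lemma~\ref{transference} and Remark~\ref{duality}, the trivial character $\tau$ has norm $\lesssim 1$ on $F^p_\lambda(G)$. The maps
\[\ph_n(a)=P_naP_n+\tau(a)(\chi_{A_n}-P_n)\in\B(\ell^p(A_n))\]
are unital and asymptotically multiplicative, and their norms are $\lesssim1$. Since $\ph_n(a)\to a$ strongly, we have $\liminf_n\|\ph_n(a)\|\ge\|a\|$.
\end{proof}

\section{Contractive projections and local embeddability}

In this section, we determine when the constant in Theorem~\ref{qd} can be taken to be one.

\begin{df} (See \cite{VG}.)
A group $G$ is \emph{locally embeddable into finite groups}, or \emph{LEF}, if for every finite set $A\subseteq G$ there are a finite group $H$ and a map $\sigma\colon G\to H$ which is injective on $A$ and satisfies $\sigma(gh)=\sigma(g)\sigma(h)$ for $g,h\in A$.
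\end{df}

\begin{thm}\label{lef}
Let $p\in(1,\infty)\setminus\{2\}$. Then $\lambda_p$ is $1$-quasidiagonal if and only if $G$ is amenable and LEF.
\end{thm}

\begin{proof}
We may assume that $G$ is infinite. Suppose first that $G$ is amenable and LEF, and fix $S$ and $\ep$. Let $F$ be $(S,\ep)$-invariant and let $u$ be as in \eqref{cutoff}. Choose $\sigma\colon G\to H$ for the set $A=F\cup(S\cdot\supp u)$, which contains $S$. For $y\in H$, define measures on the left $G$-set $G\sqcup(G\times H)$ by
\[m_y=\sum_{x\in A,\ \sigma(x)=y}u(x)\delta_x,\qquad\nu_y=\frac1{|F|}\sum_{f\in F}\delta_{(f,\sigma(f)^{-1}y)},\]
and $\mu_y=m_y+(1-\|m_y\|_1)\nu_y$. The first sum has at most one term, and the $\mu_y$ are disjointly supported probability measures.

Let $s\in S$. If $m_y\ne0$, then $y=\sigma(x)$ with $x\in\supp u$, and $m_{\sigma(s)y}=u(sx)\delta_{sx}$. If $m_{\sigma(s)y}\neq0$, we can argue in the same way with $s^{-1}$. Hence $\|sm_y-m_{\sigma(s)y}\|_1\le\ep$ for all $y$. Since $\sigma(sf)=\sigma(s)\sigma(f)$ for $f\in F$, we also have $\|s\nu_y-\nu_{\sigma(s)y}\|_1\le\ep$. Thus $\|s\mu_y-\mu_{\sigma(s)y}\|_1\le3\ep$. By Lemma~\ref{measures}, $P=V_pW_p$ is a finitely supported contractive idempotent whose commutator with $s$ has norm at most $2(3\ep)^{1/p}+2(3\ep)^{1/q}$. For $x\in S$ we have $\mu_{\sigma(x)}=\delta_x$, so $P\chi_S=\chi_SP=\chi_S$. Lemma~\ref{copies} shows that $\lambda_p$ is $1$-quasidiagonal.

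Conversely, let $(P_n)_n$ witness $1$-quasidiagonality. Then $G$ is amenable by Theorem~\ref{qd}. We use two classical facts. The range of a contractive projection on an $L^p$-space is isometric to an $L^p$-space \cite{Tza}. For $p\neq2$, two vectors $\xi,\eta$ in an $L^p$-space are disjoint if and only if $\|\xi+\eta\|^p+\|\xi-\eta\|^p=2\|\xi\|^p+2\|\eta\|^p$ \cite{Lam}. Consequently, the range of $P_n$ has a basis $v_{n,1},\dots,v_{n,k_n}$ of disjointly supported unit vectors.

Let $\omega$ be a free ultrafilter, and let $E\cong\prod_\omega\ell^p_{k_n}$ be the ultraproduct of these ranges. It is an $L^p$-space, contained in the ultrapower of $\ell^p(G)$. It contains $\delta_e$, and $G$ acts on it by surjective isometries. Call a nonzero vector of $E$ an \emph{atom} if it is not the sum of two nonzero disjoint vectors of $E$. By the metric description of disjointness, $\delta_e$ is an atom and $G$ permutes the atoms. A unit vector of $\prod_\omega\ell^p_{k_n}$ is an atom exactly when the largest modulus of its coordinates tends to $1$ along $\omega$; otherwise, its coordinates can be split into two sets of mass bounded away from zero. Applying this to a sequence of indices $i$ attaining the maximum below, we obtain
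\[\lim_{n\to\omega}\ \max_i\ \min_{j,\ \zeta\in\T}\|\lambda_p(g)v_{n,i}-\zeta v_{n,j}\|=0\quad\text{for all } g\in G.\]

Given a finite set $A\subseteq G$, choose $n$ such that this quantity is less than $\frac1{10}$ for all $g\in A\cup A^2$, and such that $\delta_e$ is within $\frac1{10}$ of $\T v_{n,i_0}$ for some $i_0$. Distinct circles $\T v_{n,j}$ are at distance $2^{1/p}>1$. Hence, for $g\in A\cup A^2$, the minimizing index $j=\sigma(g)(i)$ is unique, $\sigma(g)$ is a permutation, and $\sigma(gh)=\sigma(g)\sigma(h)$ for $g,h\in A$. If $g,h\in A$ and $\sigma(g)(i_0)=\sigma(h)(i_0)$, then $\delta_g$ is within $\frac4{10}$ of $\T\delta_h$, so $g=h$. Extending $\sigma$ arbitrarily to $G$, we conclude that $G$ is LEF.
\end{proof}

\begin{eg}
A finitely presented LEF group is residually finite \cite{VG}, and Abels constructed a finitely presented solvable group which is not residually finite \cite{Abe}. For $p\in(1,\infty)\setminus\{2\}$, the regular representation of this group on $\ell^p$ is quasidiagonal, but not by contractive projections.
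\end{eg}

\end{document}
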